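# Exponentially precise holographic beam shaping with binary micromirror arrays

Claude

*Autonomous unpublished manuscript*

**Abstract:** Holograms on a digital micromirror device provide aberration-corrected beams for the control of atoms and ions, but rounding them to binary values adds a background of stray light. We determine how small this background can be made. A two-stage error diffusion scheme on $N$ mirrors reproduces a gray-scale hologram over $M$ resolution cells with a field error $\exp[-c\min(N/M,N^{1/3})]$. The exponent is optimal up to a constant for large windows and up to a logarithmic factor for small ones. The binarization needs no knowledge of the aberration, which also allows self-calibration at a rate set by shot noise. For a uniformly lit, hard-edged chip, the optimal error tends to $1/\sqrt2$ times the field of one mirror. For a $1024\times768$ device with $3\lambda$ of astigmatism, we prove a mean background below $10^{-8}$ of the peak intensity. All results are analytical and hold within scalar Fourier optics.

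**OCIS codes:** (070.6120) Spatial light modulators; (090.1760) Computer holography; (090.1000) Aberration compensation.

## References and links

1. P. Zupancic, P. M. Preiss, R. Ma, A. Lukin, M. E. Tai, M. Rispoli, R. Islam, and M. Greiner, "Ultra-precise holographic beam shaping for microscopic quantum control," Opt. Express **24**, 13881 (2016).
2. C.-Y. Shih et al., "Reprogrammable and high-precision holographic optical addressing of trapped ions for scalable quantum control," npj Quantum Inf. **7**, 57 (2021).
3. S. Mahato et al., "Achieving $10^{-5}$ level relative intensity crosstalk in optical holographic qubit addressing via a double-pass digital micromirror device," preprint (2025).
4. S. A. Goorden, J. Bertolotti, and A. P. Mosk, "Superpixel-based spatial amplitude and phase modulation using a digital micromirror device," Opt. Express **22**, 17999 (2014).
5. M. A. Seldowitz, J. P. Allebach, and D. W. Sweeney, "Synthesis of digital holograms by direct binary search," Appl. Opt. **26**, 2788 (1987).
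6. R. Hauck and O. Bryngdahl, "Computer-generated holograms with pulse-density modulation," J. Opt. Soc. Am. A **1**, 5 (1984).
7. E. Gvozdiovas and I. B. Spielman, "Optimization of error diffusion for digital micromirror devices," arXiv:2612.03763 (2026).
8. C. S. Güntürk, "One-bit sigma-delta quantization with exponential accuracy," Commun. Pure Appl. Math. **56**, 1608 (2003).
9. P. Deift, C. S. Güntürk, and F. Krahmer, "An optimal family of exponentially accurate one-bit sigma-delta quantization schemes," Commun. Pure Appl. Math. **64**, 883 (2011).
10. F. Krahmer and A. Veselovska, "Enhanced digital halftoning via weighted sigma-delta modulation," SIAM J. Imaging Sci. **16**, 1727 (2023).
11. F. Krahmer and A. Lupoli, "Towards digital halftoning on closed manifolds," arXiv:2609.17276 (2026).
12. E. Ulusoy, L. Onural, and H. M. Ozaktas, "Full-complex amplitude modulation with binary spatial light modulators," J. Opt. Soc. Am. A **28**, 2310 (2011).
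13. R. P. Boas, *Entire Functions* (Academic, 1954), Chap. 11.
14. M. Gerzon and P. G. Craven, "Optimal noise shaping and dither of digital signals," 87th Audio Engineering Society Convention (1989).
15. W.-H. Lee, "Binary synthetic holograms," Appl. Opt. **13**, 1677 (1974).
16. T. Čižmár, M. Mazilu, and K. Dholakia, "In situ wavefront correction and its application to micromanipulation," Nature Photon. **4**, 388 (2010).
17. F. Krahmer and R. Ward, "Lower bounds for the error decay incurred by coarse quantization schemes," arXiv:1004.3517 (2010).
18. O. Graf, F. Krahmer, and S. Krause-Solberg, "One-bit sigma-delta modulation on the circle," arXiv:1911.07647 (2019).
19. W. G. Madow, "On the theory of systematic sampling, II," Ann. Math. Stat. **20**, 333 (1949).

## 1. Introduction

A beam that addresses one atom should leave its neighbors in the dark. Zupancic et al. showed that a digital micromirror device (DMD) in a Fourier plane can measure and cancel the aberrations of its own beam path, and obtained profiles accurate down to $10^{-4}$ of the peak intensity [1]. Iteratively computed holograms have since brought the crosstalk between ions below $10^{-4}$ [2], and a second pass over the DMD has brought it to the $10^{-5}$ level [3].

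One error remains even with perfect optics: each mirror is either on or off. Superpixels [4], direct search [5] and error diffusion [6,7] reduce it, and their performance is mostly assessed numerically. Rigorous guarantees come from the theory of sigma-delta modulation. In one dimension the error can decay exponentially in the oversampling ratio [8,9]. Applied line by line to $N$ mirrors and a window of $M$ resolution cells, this gives an exponent of order $\sqrt{N/M}$. The specifically two-dimensional schemes of [10,11] have polynomial error bounds. Yet there are $N/M$ bits available per cell. Ulusoy et al. make full use of such bits by superposing them with binary weights, which requires additional custom optics [12].

Here we show that a constant fraction of these bits can be used with one static pattern and no added optics. For Gaussian illumination of suitable width, any fixed polynomial aberration and $1\le M\le N/\ln^2N$, we construct binary holograms with

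$$
\max_{\rm window}|E_{\rm binary}-E_{\rm gray}|\le C N^{3/2}e^{-L},\qquad L=c\,\min\!\left(\frac NM,\;N^{1/3}\right). \tag{1}
$$

Fields are in units of the field of a central mirror, and $N$ is large. The line-by-line scheme gives only $\min(\sqrt{N/M},N^{1/4})$ in the same estimate. A counting argument shows that no binarization can improve the exponent in Eq. (1) by more than a constant factor when $M\ge N^{2/3}$, or by more than a factor of order $(\ln N)^{2/3}$ otherwise. To our knowledge, this is the first error diffusion scheme proved to be exponentially accurate in the oversampling by area.

We then apply the scheme to self-calibration, find the exact asymptotic error floor of a hard-edged aperture, and give a numerical guarantee for the mirror array of [1].

## 2. Holography with two-stage error diffusion

We label the $N=n^2$ mirrors by $j=(x,y)\in\{1,\dots,n\}^2$. A pattern $t$ produces the image-plane field

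$$
E_t(k)=\sum_j t_j\,w_j\,e^{-ik\cdot j},
$$

where $w$ contains the illumination and the pupil aberration and vanishes off the chip. We omit the common single-mirror envelope. A grating with a period of four mirrors sends light to $k_0=(\pi/2,0)$. The window $\Omega$ is the square of half-width $\alpha$ around $k_0$, and it contains $M=N\alpha^2/\pi^2$ resolution cells.

We write $\hat w(k)=\sum_jw_je^{-ik\cdot j}$, $\zeta=e^{-ik_x}$ and $z=e^{-ik_y}$. Kernels are identified with their transfer functions, and $\|\cdot\|_1$ is the sum of the absolute coefficients. Gray patterns take values in $[\delta,1-\delta]$ for a fixed $0<\delta<1/2$. The constant $C$ may depend on $\delta$ and on the aberration.

Error diffusion scans each line $x$ in order of increasing $y$ and then moves to line $x+1$. Let $F$ be a real kernel such that $1-F$ passes errors only to later mirrors. At each mirror we set

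$$
v_j=t_j+[(1-F)*\xi]_j,\qquad b_j=\begin{cases}1,&v_j\ge1/2\\0,&v_j<1/2\end{cases},\qquad \xi_j=v_j-b_j, \tag{2}
$$

with $\xi=0$ off the chip. If $\|1-F\|_1\le1+2\delta$, induction gives $-1/2\le v_j\le3/2$ and $|\xi_j|\le1/2$. This is the stability criterion of [8].

On the chip $t-b=F*\xi$, so

$$
E_t(k)-E_b(k)=\frac1{4\pi^2}\int_{[-\pi,\pi]^2} F(k-q)\,\hat\xi(k-q)\,\hat w(q)\,d^2q .
$$

Let $\tau^2$ be the fraction of the power of the aberrated spot $\hat w$ that lies outside $[-\beta,\beta]^2$. Let $\varepsilon$ be the maximum of $|F|$ on the square of half-width $\theta=\alpha+\beta$ around $k_0$. We split the integral at the boundary of $[-\beta,\beta]^2$ and apply the Cauchy–Schwarz inequality. With $\|\xi\|_2\le\sqrt N/2$ and $|F|\le3$, this gives

$$
\max_\Omega|E_b-E_t|\le\tfrac12\sqrt N\,\|w\|_2\,(\varepsilon+3\tau). \tag{3}
$$

The task is to make $\varepsilon$ small while $\|1-F\|_1$ stays close to one. Multiplying a good kernel in $x$ by a good kernel in $y$ fails, since already $F=(1+\zeta^2)(1-z)$ has $\|1-F\|_1=3$. Instead, we first round each line so that only an exponentially small part of its error falls in the relevant band of $k_y$. We pass only that part to later lines. Because it is so small, the second stage can have an exponentially large gain, and the two exponents multiply.

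### 2.1. Diffusion along a line

The first stage is Güntürk's kernel [8]. Let $\sigma$ be the smallest integer with $\cosh(\pi/\sqrt\sigma)\le1+\delta$, so that $\sigma\ge11$. Define

$$
\nu_m=1+\sigma(m-1)^2,\qquad h_m=\prod_{l\le r,\;l\ne m}\frac{\nu_l}{\nu_l-\nu_m},\qquad f_r(z)=1-\sum_{m=1}^rh_mz^{\nu_m}.
$$

Each $|h_m|$ increases with $r$. With $a=\pi/\sqrt\sigma$, the product formula for $\sinh$ gives the limit $(\sinh a)/a$ for $m=1$ and $2(\sinh a)/(a\nu_m)$ for $m\ge2$. These limits sum to $\cosh a$, so

$$
\sum_m\sup_r|h_m|\le1+\delta . \tag{4}
$$

The $h_m$ are the Lagrange weights for extrapolation to zero. By the Hermite–Genocchi formula, for any smooth $g$,

$$
g(0)-\sum_mh_m\,g(\nu_m)=(-1)^r\frac{\nu_1\cdots\nu_r}{r!}\,\overline{g^{(r)}}, \tag{5}
$$

where the bar is an average over a probability measure that does not depend on $g$. Since $\nu_m\le\sigma m(m-1)$ for $m\ge2$, the prefactor has modulus at most $\sigma^{r-1}(r-1)!\le(\sigma r/e)^r$. In particular,

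$$
|f_r(e^{-ik})|\le(\sigma r|k|/e)^r. \tag{6}
$$

We assume that $\theta$ is small, and take $r=\lfloor1/(2\sigma\theta)\rfloor\ge1$ and $f=f_r$.

To isolate the in-band error we use the de la Vallée Poussin kernel

$$
\varphi(y)=\frac{2\sin(3\theta y/2)\sin(\theta y/2)}{\pi\theta y^2}.
$$

Its transform equals one for $|k_y|\le\theta$ and vanishes for $|k_y|\ge2\theta$. The Cauchy–Schwarz inequality gives $\int|\varphi|\le\sqrt3$.

Let $\psi(y)=\varphi(y)-\sum_mh_m\varphi(y-\nu_m)$. Bernstein's inequality [13] states that $\int|g'|\le2\theta\int|g|$ for any integrable $g$ with spectrum in $[-2\theta,2\theta]$. Together with Eq. (5), it gives $\int|\psi|\le\sqrt3\,e^{-r}$. We sample $\psi$ at the integers and use $\sum_y|\psi(y)|\le\int(|\psi|+|\psi'|)$ and $\theta\le1/22$. The resulting kernel satisfies

$$
\|\psi\|_1\le2e^{-r},\qquad \psi(z)=f(z)\quad\text{for }|k_y|\le\theta. \tag{7}
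$$

### 2.2. Diffusion between lines

The second stage trades gain outside the band for suppression inside it, as in the noise shaping of audio signals [14]. The usual band-pass substitution $u=-\zeta^2$ maps the carrier to $u=1$ and keeps the coefficients real. We choose

$$
G(\zeta)=H(\rho u),\qquad H(\omega)=\exp\!\left(-\frac{2\Lambda\omega}{1-\omega}\right),\qquad \rho=e^{-2\theta},\qquad \Lambda=r+\ln(\delta\sqrt\theta).
$$

For small $\theta$ we have $0<\Lambda<r$.

In the unit disc $\mathrm{Re}[\omega/(1-\omega)]>-1/2$, so $|H|\le e^\Lambda$. The Taylor coefficients of $H$ therefore obey $\sum|H_m|^2\le e^{2\Lambda}$, with $H_0=1$. Hence

$$
\|G-1\|_1=\sum_{m\ge1}|H_m|\rho^m\le\frac{e^\Lambda}{\sqrt{e^{4\theta}-1}}\le\frac{\delta e^r}2. \tag{8}
$$

For $|k_x-\pi/2|\le\theta$ we have $|\arg u|\le2\theta$, and

$$
1+2\,\mathrm{Re}\frac{\rho u}{1-\rho u}=\frac{\sinh2\theta}{\cosh2\theta-\cos(\arg u)}\ge\frac1{2\theta}.
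$$

The last step uses $p\sinh p\ge\cosh p-\cos p$, which holds term by term in the power series. Thus $|G|\le e^{\Lambda-\Lambda/(2\theta)}$ in this band.

The complete kernel is

$$
F=f(z)+\psi(z)\,[G(\zeta)-1]. \tag{9}
$$

Although $\psi$ is two-sided in $y$, the factor $G-1$ reaches only later lines, so the scan remains causal. Equations (4), (7) and (8) give $\|1-F\|_1\le1+2\delta$, so it is stable. On the square of half-width $\theta$ we have $F=fG$, and therefore

$$
\varepsilon\le e^{-r}e^{\Lambda-\Lambda/(2\theta)}\le e^{-\Lambda/(2\theta)}\le\exp\!\left(-\frac1{5\sigma\theta^2}\right) \tag{10}
$$

for all sufficiently small $\theta$. The exponent is inversely proportional to the area of the square, whereas $f$ alone gives an exponent of order $1/\theta$. Each line requires one convolution and a sum over earlier lines, so the scan takes $O(N^{3/2})$ arithmetic operations.

### 2.3. Aberrated illumination

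Let $X_j\in[-1/2,1/2]^2$ be the position of mirror $j$ relative to the chip center, in units of the chip width. We take

$$
w_j=\exp\!\left[-4L|X_j|^2+i\Phi(X_j)\right],\qquad \beta=4L/n,
$$

where $\Phi$ is any fixed real polynomial, such as a finite Zernike sum of arbitrary strength. The aberrated spot then obeys

$$
|\hat w(q)|\le CNe^{-L}\qquad\text{for }q\in[-\pi,\pi]^2\setminus[-\beta,\beta]^2. \tag{11}
$$

To see this, let $\beta\le q_x\le\pi$; the other cases follow by symmetry. For fixed $y$, the sum over $x$ is the integral of $w\,e^{-iq_xx}/(1-e^{-2\pi ix})$ around the square with sides $\mathrm{Re}\,x=1/2$, $\mathrm{Re}\,x=n+1/2$ and $\mathrm{Im}\,x=\pm n/2$. Write $A+iB$ for the scaled coordinate of $x$. On the contour the integrand is at most

$$
C\exp[-4L(A^2-B^2+|B|)].
$$

There $|B|\le1/2$, and either $|A|=1/2$ or $|B|=1/2$, so this is at most $Ce^{-L}$. Integration and summation over $y$ give Eq. (11).

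Now choose $L$ as in Eq. (1), with $c=1/(100\sigma)$. Then $\theta\to0$ as $N\to\infty$, and

$$
L\theta^2\le\frac{2\pi^2LM}N+\frac{32L^3}N\le2\pi^2c+32c^3\le\frac1{5\sigma}.
$$

Equation (10) gives $\varepsilon\le e^{-L}$, and Eq. (11) gives $\tau\|w\|_2\le CNe^{-L}$. Inserting both into Eq. (3) proves Eq. (1) for every gray pattern. Since $L/\ln N\to\infty$, the prefactor does not affect the leading exponent.

A desired pupil field $w_j\mu_j$ with $|\mu_j|\le1$ is encoded as a modulated grating [1,15],

$$
t_j=\tfrac12+\gamma\,\mathrm{Re}\!\left(\mu_je^{ik_0\cdot j}\right),\qquad\gamma=\tfrac12-\delta. \tag{12}
$$

For example, take $\mu_j=e^{-i\Phi(X_j)}\sum_qa_qe^{iq\cdot j}$ with $q\in[-\alpha,\alpha]^2$ and $\sum|a_q|\le1$. The first diffraction order is then an arbitrary coherent superposition of aberration-free Gaussian spots. Equation (11), applied with $\Phi$ and $2\Phi$, bounds the zeroth and conjugate orders in $\Omega$ by $CNe^{-L}$.

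The margin $\delta$ costs little light. Any pattern with values in $[0,1]$ can be replaced by $\delta+(1-2\delta)t$, which scales its field in $\Omega$ by $1-2\delta$, up to $CNe^{-L}$. The efficiency can thus approach that of a gray-scale modulator, at the price of a smaller $c$.

## 3. Calibration with a point detector

Equation (12) requires knowledge of $w$, but the kernel (9) does not. We can therefore display probe holograms with the accuracy of Eq. (1) before the aberration is known. We use the phase-stepping principle of [1,16] with full-aperture probes, which avoids averaging the wavefront over patches. In this section $O^*$ hides constants and fixed powers of $N$.

By Eq. (11), the discrete Fourier transform of $w$ is negligible outside the set $Q=(2\pi/n)\mathbb Z^2\cap[-\beta,\beta]^2$, which has at most $(4L/\pi+1)^2$ points. Let the reference $q_*$ be the brightest of them. Parseval's identity gives $|\hat w(q_*)|\ge\|w\|_2$. For each $q\in Q$ and $p=0,1,2$, we display the binarized pattern (12) with

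$$
\mu_j=\tfrac12\left(e^{-iq\cdot j}+e^{2\pi ip/3}e^{-iq_*\cdot j}\right).
$$

A detector at $k_0$ sees the field $(\gamma/4)[\hat w(q)+e^{2\pi ip/3}\hat w(q_*)]+O^*(e^{-L})$.

Let $I_p$ be the independent Poisson counts, and let $P$ be the mean count from the reference term alone. The estimator

$$
\frac1{3P}\sum_{p=0}^2I_p\,e^{2\pi ip/3}
$$

has mean $\hat w(q)/\hat w(q_*)+O^*(e^{-L})$ and variance at most $[2+o(1)]/(3P)$. The common factor $\hat w(q_*)$ only fixes the units and the global phase. An inverse transform gives an estimate $\tilde w$, and Parseval's identity yields

$$
\frac{\mathbb E\|\tilde w-w\|_2^2}{\|w\|_2^2}\le\frac{|Q|}P+O^*(e^{-2L}). \tag{13}
$$

To produce a prescribed pupil field $w\mu$, we divide it by $\tilde w$ and clip the quotient to the unit disc, which gives $\tilde\mu$. Then $\tilde w\tilde\mu$ is the projection of $w\mu$ onto a disc that contains $\tilde w\mu$. It follows that $|\tilde w(\tilde\mu-\mu)|\le|\tilde w-w|$, and hence $|w(\tilde\mu-\mu)|\le3|\tilde w-w|$.

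The gray-scale field therefore changes by at most $3\gamma\sqrt N\|\tilde w-w\|_2$, and Eq. (1) applies to the new pattern. Relative to the peak $\gamma\|w\|_1/2$ of a Gaussian spot, the total rms field error is

$$
O\!\left(L^{3/2}P^{-1/2}\right)+O^*(e^{-L}).
$$

With $O(L^2)$ frames, the precision improves as $P^{-1/2}$ down to an exponentially small floor.

## 4. Limits of the precision

The best guarantee that any binarization can offer is

$$
\eta=\max_t\min_b\max_\Omega|E_b-E_t|.
$$

### 4.1. Gaussian illumination

We bound $\eta$ from below for the beam of Section 2.3 in the aberration-free case, where $w_j\ge e^{-2L}$. Counting arguments of this kind are standard in one dimension [17].

Suppose that gray patterns can move the field at $K$ points of $\Omega$ independently over discs of radius $R$. The $2^N$ binary fields must approximate all these values to within $\eta$. Comparing volumes in $\mathbb C^K$ gives

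$$
\eta\ge R\,2^{-N/(2K)}. \tag{14}
$$

First take the $K\ge M/4$ points of $(2\pi/n)\mathbb Z^2$ in $\Omega$, and set

$$
t_j=\tfrac12+w_j^{-1}\,\mathrm{Re}\sum_ka_ke^{ik\cdot j},\qquad |a_k|\le\gamma e^{-2L}/K.
$$

By orthogonality, the field at $k$ changes by $Na_k/2$. Thus $R\ge\gamma e^{-2L}/2$, and $\ln(1/\eta)\le CN/M$.

For small windows, take instead a $D\times D$ grid in $\Omega$ with spacing $\alpha/D$, where $D=\lceil(N/\ln N)^{1/3}\rceil$. For each grid point, form the product Lagrange polynomial in $(\zeta,z)$ that equals one there and vanishes at the other grid points and at all reflected points $-k$. It has fewer than $3D$ linear factors. Since $\alpha\ge\pi/n$, the nodes are at least $2/(nD)$ apart, so each factor has coefficient norm at most $nD\le N$.

Multiply this polynomial by $\zeta z$ and a compensating phase, so that its coefficients $p_{k,j}$ lie on the chip. The pattern $t_j=1/2+2w_j^{-1}\mathrm{Re}\sum_ka_kp_{k,j}$ changes the field at $k$ by $a_k$. We may therefore use $R=\gamma e^{-2L}/(2D^2N^{3D})$ and $K=D^2$ in Eq. (14).

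Together with Eq. (1), the two bounds give, for large $N$,

$$
\frac c2\min\!\left(\frac NM,N^{1/3}\right)\le\ln\frac1\eta\le C\min\!\left(\frac NM,\,N^{1/3}\ln^{2/3}N\right). \tag{15}
$$

### 4.2. Hard-edged apertures

Exponential precision is impossible on a uniformly lit chip. For $w=1$, the field $E_b(k_0)=\sum_jb_j(-i)^x$ has integer real and imaginary parts. For large $N$, Eq. (12) with constant $\mu$ can make both parts half-integers, so $\eta\ge1/\sqrt2$. A similar obstruction is known on the circle [18].

For a fixed number of Fourier modes, an error of a bounded number of mirrors was obtained in [11]. We now attain the exact constant, even for rapidly growing windows. Let $w_j=W(X_j)$ for any fixed smooth function $W$, and let $\alpha\le(\ln N)^{-4}$. We show that every gray pattern has a binarization with

$$
\max_\Omega|E_b-E_t|\le\frac{|w_{(n,n)}|}{\sqrt2}+O\!\left((\ln N)^{-4}\right). \tag{16}
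$$

Set $\theta=2(\ln N)^{-4}$ and $r=\lceil2\ln N\rceil$. Let $f^{(d)}$ be the kernel $f_p$ of highest order $p\le r$ with $\nu_p\le d$, and put $f^{(0)}=1$. Each order $1\le p<r$ occurs for $\sigma(2p-1)$ values of $d$. For $|k|\le2\theta$, Eq. (6) gives

$$
\sum_{d=1}^n|f^{(d)}(e^{-ik})|\le\sum_{p=1}^{r-1}\sigma(2p-1)\left(\frac{2\sigma p\theta}e\right)^p+ne^{-r}=O(\theta). \tag{17}
$$

Within a line, mirror $y$ passes on its error with the kernel $f^{(n-y)}$, so that nothing is passed beyond the edge. By Eq. (4), the weights arriving at any mirror have absolute sum at most $1+\delta$. Hence $|\xi|\le1/2$ for any line input $t'$ with values in $[\delta/2,1-\delta/2]$.

The line error $t'-b$ has the transform $\sum_y\xi_yz^yf^{(n-y)}(z)$. Let $V$ collect the terms with $n-y<\nu_r$, so that $\|V\|_1\le2\nu_r$. For $|k_y|\le\theta$, the other terms total at most $ne^{-r}$, and Eq. (17) gives $V=\xi_nz^n+O(\theta)$.

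We spread this end error backward along the line by defining

$$
S(z)=V(z)\,\frac1\ell\sum_{p=1}^{\ell}\left[1-f_r(z^{-p})\right],\qquad \ell=\lceil16\nu_r/\delta\rceil.
$$

Each weight $h_m$ reaches a given position for at most one $p$. The coefficients of $S$ are therefore bounded by $2\nu_r\cdot2/\ell\le\delta/4$. They occupy $O(\ln^4N)$ mirrors and fit on the line. Since $\sigma r\ell\theta\to0$, Eq. (6) gives $S=V+O(e^{-r})$ in the band.

We add the sequence $S_x$ of line $x$ to the inputs of later lines with the kernel $1-f^{(d_x)}(-\zeta^2)$, where $d_x=\lfloor(n-x)/2\rfloor$. By Eq. (4), no input changes by more than $\delta/2$, as required above. Summing over lines gives the exact identity

$$
\hat t-\hat b=\sum_x\zeta^x\left(\hat t'_x-\hat b_x-S_x\right)+\sum_x\zeta^xS_x\,f^{(d_x)}(-\zeta^2).
$$

On the square of half-width $\theta$ around $k_0$, the first sum is $O(n^2e^{-r})=O(1/N)$. By Eq. (17), the lines $x\le n-2$ contribute $O(\theta)$ to the second. Up to $O(\theta)$, only the rounding errors of the two mirrors $(n-1,n)$ and $(n,n)$ remain.

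Finally, extend $W$ to a smooth function of period two, so that $w_j=\sum_qa_qe^{iq\cdot j}$ with $q\in(\pi/n)\mathbb Z^2$. The $|a_q|$ sum to $O(1)$, and those with $|q|>n^{-1/2}$ sum to $O(N^{-2})$. Applying the preceding estimate at $k-q$ gives, on $\Omega$,

$$
E_t(k)-E_b(k)=\sum_{j=(n-1,n),\,(n,n)}\xi_jw_je^{-ik\cdot j}+O(\theta).
$$

The two terms are in quadrature up to $O(\theta)$, and $|\xi_j|\le1/2$. This proves Eq. (16). For uniform illumination, $\eta\to1/\sqrt2$. The relative background intensity then scales as $N^{-2}$, compared with $N^{-1}$ for independent random rounding.

## 5. Performance of a $1024\times768$ device

The constant $c$ is too small for Eq. (1) to be informative at present mirror counts. The kernel (9) is nevertheless effective there if its parts have low order.

We take 1024 lines of 768 mirrors, as in [1], and a centered Gaussian beam with a $1/e$ field radius of $s=128$ mirrors. The aberration is $\Phi=3\pi(x'^2-y'^2)/384^2$ in centered coordinates of any orientation, which is $3\lambda$ of astigmatism over the inscribed disc. We choose $\delta=1/4$ and $\alpha=1/16$. The window extends four waists to each side of the corrected spot and contains about 310 resolution cells.

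The kernels are

$$
f=1-z,\qquad G=1-\tfrac{12}5u+\tfrac32u^2-\tfrac1{10}u^6,\qquad\psi=ie^{-ik_y/2}\,T(k_y).
$$

Here $\|G-1\|_1=4$. Equation (5) with the nodes $1,2,6$ gives $|G|\le16|\kappa|^3$, where $\kappa=k_x-\pi/2$.

With $\theta=\pi/27$, we set $T(k)=2\sin(k/2)$ for $|k|\le\theta$ and continue it by $T(k+2\theta)=-T(k)$. This reflection is the classical device behind Bernstein's inequality [13]. Direct integration gives

$$
T(\theta+k)=\sum_{m\ \rm odd}\frac{\cos(\theta/2)}{\theta\,[(27m/2)^2-1/4]}\,e^{27imk/2}.
$$

Thus $\psi$ is a real kernel on the integers. The coefficients above are positive, so $\|\psi\|_1=T(\theta)<1/8$. Moreover, $|\psi|\le|k_y|$ and $|f-\psi|\le2(|k_y|-\theta)_+$. The kernel (9) is stable, with $\|F\|_1\le5/2$.

We start each line with an independent value $\xi_{(x,0)}$, uniform in $[-1/2,1/2)$, as in systematic sampling [19]. These values are included in the convolution of Eq. (2). The feedback from earlier lines is at most $1/4$, so the line input stays in $[0,1]$. Given the earlier lines, each $\xi_{(x,y)}$ equals $\xi_{(x,0)}$ plus a constant modulo one. It therefore has conditional mean zero and variance $1/12$, and different lines are uncorrelated.

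The field error is $\sum_l\xi_lg_l$, where $g_l=\sum_jF_{j-l}w_je^{-ik\cdot j}$. The Cauchy–Schwarz inequality for the 769 terms of each line gives

$$
\mathbb E|E_b(k)-E_t(k)|^2\le\frac{769}{12}\|g\|_2^2. \tag{18}
$$

The untruncated beam has power $\pi s^2/2$. Its power spectrum is an isotropic Gaussian with variance $\Delta^2=(1+\pi^2/9)/s^2<1.28\times10^{-4}$ per axis; aliasing corrections are below $e^{-1000}$. We write $F=\psi G+(f-\psi)$ and use Parseval's identity. For every $k\in\Omega$, the ratio $\|g\|_2/\sqrt{\pi s^2/2}$ is then at most the sum of three terms:

- The term $\psi G$ contributes at most $16\,[(\alpha^2+\Delta^2)(\alpha^6+15\alpha^4\Delta^2+45\alpha^2\Delta^4+15\Delta^6)]^{1/2}<3.1\times10^{-4}$.
- The term $f-\psi$ contributes less than $10^{-5}$. Here we use $(\theta-\alpha)/\Delta>4.75$ and $\mathbb E(Z-a)_+^2\le\sqrt{2/\pi}\,e^{-a^2/2}/a^3$ for a standard normal $Z$.
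- The nearest chip edges lie six standard deviations of the intensity profile from its center. Truncation therefore contributes at most $\tfrac52\sqrt{2\times10^{-9}}<1.2\times10^{-4}$.

The sum is below $4.4\times10^{-4}$. The corrected Gaussian spot of Eq. (12) has the peak field $E_{\rm pk}=\pi s^2/8$. For every gray pattern with values in $[1/4,3/4]$ and every point of the window,

$$
\frac{\mathbb E|E_b-E_t|^2}{E_{\rm pk}^2}\le\frac{769}{12}\cdot\frac{32}{\pi s^2}\,(4.4\times10^{-4})^2<8\times10^{-9}. \tag{19}
$$

With $\Phi$ known and $\mu=e^{-i\Phi}$, the gray-scale field itself is very nearly an ideal Gaussian. Truncation changes its first order by about $\mathrm{erfc}(3)\,E_{\rm pk}$. The zeroth and conjugate orders reach $\Omega$ appreciably only through the truncation in $x$, and add about $5\,\mathrm{erfc}(4)\,E_{\rm pk}$ at most. Together these are below $2.3\times10^{-5}E_{\rm pk}$. Since the binarization is unbiased, the mean squared deviation from the ideal Gaussian stays below $10^{-8}E_{\rm pk}^2$.

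No time averaging is involved. By Markov's inequality, at least half of the static patterns have a window-averaged error below twice this value.

For comparison, independent random rounding has the variance $\sum_j|w_j|^2t_j(1-t_j)$. For the same hologram this exceeds $1.1\times10^{-4}E_{\rm pk}^2$, close to the floor observed in [1] with a randomized binarization. At full modulation depth it is still $1.9\times10^{-5}$ of the peak intensity. The costs of our design are the margin $\delta$, which leaves $1/64$ of the power in the first order before blaze losses, and the larger spot of an underfilled aperture.

## 6. Conclusion

Two-stage error diffusion makes a static binary hologram exponentially precise, with an exponent that matches the counting limit up to a constant for large windows and a logarithmic factor for small ones. It tolerates any fixed polynomial aberration and can be calibrated with one point detector. On a uniformly lit chip, a variant reaches the optimal floor of $1/\sqrt2$ times the field of one mirror.

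For an existing mirror array, the guaranteed binarization background is $10^{-8}$, whereas the levels reported in [1–3] are $10^{-4}$ to $10^{-5}$. Those measurements also contain scattering, mirror irregularities and drift, which our model leaves out, and we have not tested the scheme experimentally. Equation (19) shows that binarization need not limit such experiments until these other effects have been reduced by several orders of magnitude.
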